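# Sharp Thresholds and Efficient Recovery for Phase Retrieval over Compact Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In phase retrieval over a compact group, a signal in $\mathbb R^n$ is reconstructed from the second moment of its orbit, which is a tuple of Gram matrices. Special cases are recovery from the power spectrum and Kam's approach to cryo-electron microscopy. For signals in a generic subspace of dimension $d$, uniqueness and stability are understood, but the algorithms in use have no guarantees. We consider a uniformly random subspace. Let $m$ be the number of quadratic invariants, and set $1/d_*=1/n+1/(2m)$. Under a mild condition on the multiplicities of the representation, one eigenvector computation correlates with the signal whenever $d$ is below $d_*$, and we compute its limiting overlap. Conversely, no estimator correlates with the signal when $d$ is above $\max\{d_*,m\}$. Hence $d_*$ is the exact weak recovery threshold when $m\le n/2$. We also show that, for every representation, a semidefinite program recovers all signals in the subspace, exactly and stably, for $d$ up to an absolute constant times the identifiability limit.

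**Keywords.** Phase retrieval, compact groups, spectral estimator, weak recovery, semidefinite programming, cryo-EM.

## 1 Introduction

Let a compact group $G$ act orthogonally on $\mathbb R^n$. We study the recovery of a vector $z\in\mathbb R^n$ from the second moment

$$M(z)=\int_G (gz)(gz)^\top\,dg, \tag{1.1}$$

where $dg$ is the Haar probability measure. In suitable coordinates, $z$ is a tuple of matrices $Z_\ell$, and $M(z)$ is equivalent to the tuple of Gram matrices $Z_\ell^*Z_\ell$ [6]. For the group of coordinate sign flips, this is real phase retrieval. For cyclic shifts, it is recovery from the power spectrum. For $SO(3)$ acting on band-limited volumes, it is the orthogonal matrix retrieval problem of cryo-electron microscopy (cryo-EM) [17, 10]. Bendory and Edidin call the common problem *generalized phase retrieval over compact groups* [7]. Second moments are of interest because they can be estimated from order $\sigma^4$ randomly transformed observations at noise level $\sigma$, while third moments need order $\sigma^6$.

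The Gram matrices determine each $Z_\ell$ only up to a unitary factor, so a prior is needed. The basic one is that $z$ lies in a known subspace $V$ of dimension $d$. If $V$ is generic, then $M(z)$ determines $\pm z$ once $d$ is below the count of independent measurements [5], and the inversion is stable below half of that count [1].

These results do not supply an algorithm. Alternating projections were proposed in [9, 7] and tested under subspace priors in [7], without a convergence analysis. Treating $zz^\top$ as an unconstrained symmetric matrix gives a linear system, but that system needs order $d^2$ measurements. We therefore ask:

> *Can the signal be recovered efficiently from order $d$ measurements, for an arbitrary compact group?*

For scalar phase retrieval, the point at which nontrivial estimation becomes possible is known exactly, and spectral methods attain it in several models [22, 14, 15]. This raises a second question:

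> *What is the largest $d$ for which the second moment yields an estimate correlated with $z$, and does an efficient method reach it?*

### 1.1 Main contributions

We take $V$ uniformly at random and let $m$ be the number of linearly independent quadratic invariants of $G$. The critical dimension $d_*$ is defined by

$$\frac1{d_*}=\frac1n+\frac1{2m}. \tag{1.2}$$

- We give a spectral estimator whose overlap with $z$ stays positive whenever $d\le(1-\varepsilon)d_*$, and we compute that overlap (Theorem 3.1). The number and the sizes of the Gram matrices may all grow, subject to one condition on the multiplicities. The dimensions $d$ and $n$ need not be proportional.

- For every representation, we prove that all estimators have vanishing overlap once $\max\{d_*,m\}\le(1-\varepsilon)d$ (Theorem 3.2). The two bounds match when $m\le n/2$ (Corollary 3.3). The threshold then depends on the group only through $m$.

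- We answer the first question for every representation of every compact group (Theorem 3.5). A semidefinite program recovers all signals in $V$ at once, with absolute constants. This gives an efficient algorithm for multi-reference alignment from order $\sigma^4$ samples (Corollary 3.6).

**Proof techniques.** We analyze the spectral estimator through an auxiliary iteration that starts from the true signal and produces an approximate eigenvector with known law. A spectral gap then forces this vector to align with the estimator. This scheme is due to [23, 26], where it is implemented with approximate message passing. Here the preprocessing is a non-diagonal function of the signal and $n/d$ is arbitrary, so we construct the iteration directly by Gaussian conditioning [11]. The gap comes from Gordon's inequality [16]. The converse is a second moment argument, as in [4, 22], carried out in a basis of invariant spherical harmonics. For exact recovery, we attach a spectral matrix to each point of a net and use these matrices as dual certificates.

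### 1.2 Related work

The closest works are [5, 1, 7], discussed above. Their uniqueness and stability theorems also cover nonlinear priors, but they do not address computational guarantees or weak recovery. Other approaches to orbit recovery and cryo-EM use additional information, such as a related known structure [10], a non-uniform distribution on the group [8], or third moments [3]. Our semidefinite program is a form of PhaseLift, which was analyzed for independent rank-one measurements in [13, 12] and for norms of independent random projections in [2].

Exact asymptotics of spectral methods were obtained for Gaussian designs in [19, 22, 20], for complex Haar designs in [14], and for orthogonally invariant designs in [25]. Matrix-valued preprocessing of fixed size is treated in [18]. In these works the observations are processed one sample at a time, so a Gram matrix of growing size is not covered. Our preprocessing is a regularized matrix version of the function $1-1/y$ from [20, 14]. For complex Haar designs, the threshold $n/d=2$ is shown to be information-theoretically optimal in [15]. Algorithmic and statistical thresholds for real and complex Haar designs are studied in [21].

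## 2 Preliminaries

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_*$ for the nuclear norm. In matrix expressions, a scalar stands for a multiple of the identity, and fractions are used for commuting matrices. "With high probability" (w.h.p.) means with probability tending to one.

The following standard facts are used freely [24]: Gaussian concentration for Lipschitz functions, Bernstein's inequality for Gaussian quadratic forms, and norm and singular value bounds for Gaussian matrices. The unit sphere of $\mathbb R^p$ has a $1/4$-net of size at most $9^p$. For symmetric $H$, the maximum of $|x^\top Hx|$ over such a net is at least $\|H\|/2$.

**Model.** Let $\mathcal S$ be the space of symmetric matrices that commute with $G$, so $m=\dim\mathcal S$. The map $\Pi(X)=\int gXg^\top dg$ is the orthogonal projection of the symmetric matrices onto $\mathcal S$, and $M(z)=\Pi(zz^\top)$. Hence

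$$z^\top Tz=\operatorname{tr}(TM(z))\qquad\text{for all }T\in\mathcal S. \tag{2.1}$$

Every spectral function of an element of $\mathcal S$ lies in $\mathcal S$.

By Schur's lemma, $\mathbb R^n=\bigoplus_\ell\mathbb K_\ell^{N_\ell\times R_\ell}$, where $\mathbb K_\ell\in\{\mathbb R,\mathbb C,\mathbb H\}$ has real dimension $k_\ell$ and $R_\ell$ is the multiplicity of the $\ell$-th irreducible representation. The group acts on the left, and $\mathcal S$ consists of right multiplications by Hermitian matrices. The $\ell$-th block contributes

$$n_\ell=k_\ell N_\ell R_\ell,\qquad m_\ell=R_\ell+k_\ell R_\ell(R_\ell-1)/2$$

to $n$ and $m$. On this block, $M(z)$ is right multiplication by $Z_\ell^*Z_\ell/(k_\ell N_\ell)$.

The statistician observes $V$ and $M=M(z)$. The *overlap* of a unit vector $\hat v$ is $\langle\hat v,z\rangle^2/n$. Each result states which of the following assumptions it uses.

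- **(A1)** $V$ is uniform among the $d$-dimensional subspaces of $\mathbb R^n$. Given $V$, the signal $z$ is uniform on the sphere of radius $\sqrt n$ in $V$.
- **(A2)** We consider a sequence of problems with $d\to\infty$. The group and the representation may vary along the sequence.
- **(A3)** $\displaystyle\lim_{\kappa\to\infty}\ \limsup_{d\to\infty}\ \frac1m\sum_{\ell:\,R_\ell>\kappa N_\ell}m_\ell=0$.

Under (A1) we may equivalently draw $z$ uniformly on the sphere of radius $\sqrt n$ in $\mathbb R^n$, and let $V$ be the column space of $[z,B]$, where $B\in\mathbb R^{n\times(d-1)}$ is an independent standard Gaussian matrix. Assumption (A3) holds for all subrepresentations of $L^2(G)$, since these have $R_\ell\le N_\ell$.

**Spectral estimator.** For a regularization parameter $\tau>0$, let

$$\hat v_\tau\in\arg\min\{v^\top(M+\tau)^{-1}v:\ v\in V,\ \|v\|=1\}. \tag{2.2}$$

In an orthonormal basis of $V$, this is the bottom eigenvector of a $d\times d$ matrix.

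**Semidefinite estimator.** Given an estimate $\widehat M$ of $M$, let

$$\widehat X\in\arg\min\{\|\Pi(X)-\widehat M\|_F:\ X\succeq0,\ \operatorname{range}X\subseteq V\}. \tag{2.3}$$

## 3 Main results

### 3.1 Spectral estimator

For $\gamma>\tau$, put $W_\gamma=(M+\tau)/(M+\gamma)$ and consider the scalar equation

$$\frac{\operatorname{tr}(MW_\gamma)}{\operatorname{tr}W_\gamma}=\frac n{n-d}. \tag{3.1}$$

Given a solution $\gamma$, define

$$\theta=\frac{n-d}{\operatorname{tr}W_\gamma},\qquad F=\theta W_\gamma-I,\qquad \beta=\frac{\operatorname{tr}(MF^2)}{d-\operatorname{tr}F^2}. \tag{3.2}$$

All of these can be computed from the data.

**Theorem 3.1 (Overlap of the spectral estimator).** *Let (A1)–(A3) hold. Fix $0<\tau\le\varepsilon<1$ and suppose that $d\le(1-\varepsilon)d_*$. There is a constant $\gamma_0$, depending only on $\varepsilon$ and the sequence of representations, such that w.h.p. (3.1) has a unique solution and $0\le\beta\le\gamma\le\gamma_0$. Moreover,*

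$$\frac{\langle\hat v_\tau,z\rangle^2}{n}-\frac1{1+\beta(1-d/n)}\longrightarrow0\quad\text{in probability.}$$

*In particular, the overlap is at least $1/(1+\gamma_0)-o_P(1)$.*

The argument is outlined in Section 5 and given in full in Appendices A–C.

### 3.2 Information-theoretic limit

**Theorem 3.2 (Converse).** *Let (A1) hold, and suppose that $\max\{d_*,m\}\le(1-\varepsilon)d$. Then every unit vector $\hat v$ that is a possibly randomized function of $(V,M)$ satisfies*

$$\mathbb E\,\frac{\langle\hat v,z\rangle^2}{n}\le\frac{C_\varepsilon}{\sqrt d},$$

*where $C_\varepsilon$ depends only on $\varepsilon$.*

The proof is in Appendix D. Since $m/d_*=1/2+m/n$, the two theorems combine as follows.

**Corollary 3.3 (Sharp threshold).** *Let (A1)–(A3) hold, with $\limsup m/n\le1/2$. If $\limsup d/d_*<1$, then for small fixed $\tau$ the overlap of $\hat v_\tau$ is w.h.p. bounded away from zero. If $\liminf d/d_*>1$, the overlap of every estimator tends to zero in probability.*

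**Remark 3.4 (The case $m>n/2$).** Suppose that $\mathbb K_\ell=\mathbb R$ and $R_\ell\le N_\ell$ for all $\ell$. By [5, Theorem 2.2], if $d<m$, a generic signal in a generic subspace is determined up to sign by $M$. Together with Theorems 3.1 and 3.2, this shows that the information-theoretic threshold for such representations is $\max\{d_*,m\}$, whatever the value of $m/n$.

### 3.3 Semidefinite estimator

Let $m_*=\sum_\ell\min\{m_\ell,n_\ell\}$. The image of $z\mapsto M(z)$ has dimension at most $m_*$, so a generic signal in $V$ is not identifiable when $d>m_*$.

**Theorem 3.5 (Uniform exact recovery).** *There are absolute constants $c,C>0$ with the following property. Take any compact group and any orthogonal representation, and let $V$ be a uniformly random subspace of dimension $1\le d\le c\,m_*$. With probability at least $1-e^{-cm_*}$,*

$$\|X-zz^\top\|_*\le\frac{Cn}{\sqrt{m_*}}\,\|\Pi(X)-M(z)\|_F \tag{3.3}$$

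*for all $z\in V$ and all $X\succeq0$ with range in $V$. In particular, if $\widehat M=M(z)$, then $zz^\top$ is the unique solution of (2.3).*

**Corollary 3.6 (Multi-reference alignment).** *Let (A1) hold with $d\le c\,m_*$. Observe $y_i=g_iz+\sigma\xi_i$ for $i\le s$, where $g_i\in G$ are unknown and the $\xi_i\sim\mathcal N(0,I_n)$ are independent of each other and of everything else. Solve (2.3) with $\widehat M=\Pi(s^{-1}\sum_iy_iy_i^\top)-\sigma^2I$. For every $t>0$, with probability at least $1-e^{-cm_*}-t^{-2}$,*

$$\frac{\|\widehat X-zz^\top\|_*}{n}\le C't\sqrt{\frac m{m_*}}\;\frac{\sigma+\sigma^2}{\sqrt s},$$

*where $C'$ is an absolute constant.*

The ratio $m/m_*$ is bounded under (A3). Both results are proved in Appendix E.

## 4 Illustrative examples

| Observation | $n$ | $m$ | $d_*$ | Sharp when |
|---|---|---|---|---|
| Power spectrum of a real signal | $n$ | $\lfloor n/2\rfloor+1$ | $\sim n/2$ | always |
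| Norms of $L$ blocks of size $N$ | $NL$ | $L$ | $\frac{2NL}{N+2}$ | $N\ge2$ |
| Gram matrix of $Z\in\mathbb R^{N\times R}$ | $NR$ | $\frac{R(R+1)}2$ | $\frac{NR(R+1)}{N+R+1}$ | $R<N$ |
| Cryo-EM, $R$ shells, band limit $L$ | $R(L+1)^2$ | $\frac{(L+1)R(R+1)}2$ | $\frac{R(R+1)(L+1)^2}{R+L+2}$ | $R\le L$ |

In cryo-EM, $N_\ell=2\ell+1$ and $R_\ell=R$ for $0\le\ell\le L$. With uniform viewing directions, the second moment of the projection images determines the Gram matrices [17]. All the $m_\ell$ are equal, and at most $1+R/(2\kappa)$ blocks have $R>\kappa N_\ell$. Thus (A3) holds when $L\to\infty$ and $R=O(L)$. Also, $m_*$ is of order $LR\min\{L,R\}$. For $R\ge L$, Theorem 3.5 therefore allows priors whose dimension is a constant fraction of $n$.

For real phase retrieval, $m=n$ and $d_*=2n/3$. This agrees with the algorithmic threshold for column-orthogonal designs in [21].

## 5 Proof outline

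**An eigenvector problem with a fixed signal.** We condition on $z$, so that $M$ is deterministic and only $B$ is random. Theorem 3.1 then reduces to a statement that does not involve the group.

**Proposition 5.1.** *Fix $\varepsilon\in(0,1)$. Let $z\in\mathbb R^n$ with $\|z\|^2=n$ and a symmetric matrix $F$ be deterministic, and suppose that*

$$\operatorname{tr}F=-d,\qquad z^\top Fz=0, \tag{5.1}$$

$$-1+\varepsilon\preceq F\preceq1/\varepsilon,\qquad \operatorname{tr}F^2\le(1-\varepsilon)d,\qquad \|Fz\|^2\le d/\varepsilon. \tag{5.2}$$

*Let $T=F(I+F)^{-1}$, and let $\hat v$ maximize $v^\top Tv$ over the unit vectors in the column space $V$ of $[z,B]$. Put $\beta=\|Fz\|^2/(d-\operatorname{tr}F^2)$. Then, as $d\to\infty$,*

$$\frac{\langle\hat v,z\rangle^2}n-\frac1{1+\beta(1-d/n)}\to0$$

*in probability, uniformly in $n$, $z$ and $F$.*

The conditions (5.1) place an eigenvalue of the compression of $T$ to $V$ near zero. The bound on $\operatorname{tr}F^2$ keeps all other eigenvalues strictly negative.

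**Origin of the threshold.** Let $F\in\mathcal S$ satisfy (5.1), and write $F=F_0-d/n$ with $\operatorname{tr}F_0=0$. By (2.1), the conditions $z^\top Fz=0$ and $\operatorname{tr}F^2<d$ become

$$\langle F_0,M-I\rangle=d,\qquad \|F_0\|_F^2<d-d^2/n.$$

By Cauchy–Schwarz, these are compatible exactly when $\|M-I\|_F^2>nd/(n-d)$. For a Gaussian signal, $\|M-I\|_F^2$ has mean $2m$, and substituting this value gives (1.2).

**The converse.** The same quantity controls the second moment. We expand it over invariant harmonics of degree $2j$ and bound it by a hypergeometric series. For small $j$, the terms of this series change at the geometric rate $2m(n-d)/(nd)$. For large $j$, their decay requires $d>m$.

## 6 Discussion

**Many invariants.** When $m>n/2$, we do not know whether efficient weak recovery is possible above $d_*$. If in addition some $R_\ell$ exceed $N_\ell$, as in cryo-EM with $R>L$, our bounds do not determine the information-theoretic threshold either.

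**Constants and other priors.** The constant $c$ in Theorem 3.5 is not optimized, and we do not claim that the overlap in Theorem 3.1 is Bayes-optimal. Our proofs rely on the randomness of $V$. They do not apply to structured priors such as a known support.

## Appendix A. The spread of the second moment

For $\gamma\ge1$ and $x\in\mathbb R^n$, define

$$\psi_\gamma(t)=\frac{\gamma(t-1)^2}{t+\gamma},\qquad \Psi_\gamma(x)=\operatorname{tr}\psi_\gamma(M(x)).$$

From here on, $g$ denotes a standard Gaussian vector in $\mathbb R^n$.

**Lemma A.1.** *(a) The function $\sqrt{\Psi_\gamma}$ is $3\sqrt\gamma$-Lipschitz. (b) For every $\kappa\ge1$, there is $C_\kappa$ depending only on $\kappa$ such that*

$$2m-2\sum_{R_\ell>\kappa N_\ell}m_\ell-\frac{C_\kappa m}\gamma\le\mathbb E\Psi_\gamma(g)\le2m.$$

*Proof.* (a) Write $M=M(x)$. Since $\psi_\gamma'(M)\in\mathcal S$, we have $\nabla\Psi_\gamma(x)=2\psi_\gamma'(M)x$. For $t\ge0$,

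$$|\psi_\gamma'(t)|=\frac{\gamma|t-1|(t+2\gamma+1)}{(t+\gamma)^2}\le\frac{3\gamma|t-1|}{t+\gamma},$$

so $t\psi_\gamma'(t)^2\le9\gamma\psi_\gamma(t)$. By (2.1), $\|\nabla\Psi_\gamma\|^2=4\operatorname{tr}(M\psi_\gamma'(M)^2)\le36\gamma\Psi_\gamma$, which proves (a).

(b) Let $M_\ell$ be the $\ell$-th block of $M(g)$. Let $(T_a)$ be an orthonormal basis of the corresponding block of $\mathcal S$. Then

$$\mathbb E\|M_\ell-I\|_F^2=\sum_a\operatorname{Var}(g^\top T_ag)=2m_\ell.$$

Also,

$$0\le(t-1)^2-\psi_\gamma(t)\le(t-1)^2\min\{1,t/\gamma\}.$$

It therefore suffices to show that $\mathbb E\operatorname{tr}[M_\ell(M_\ell-I)^2]\le C_\kappa m_\ell$ when $R_\ell\le\kappa N_\ell$.

For a unit vector $v\in\mathbb K_\ell^{R_\ell}$, the variable $\|Z_\ell v\|^2$ is $\chi^2$ with $k_\ell N_\ell$ degrees of freedom. Bernstein's inequality and a net give

$$\|M_\ell-I\|\le C_\kappa(1+s)\sqrt{R_\ell/N_\ell}$$

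with probability at least $1-2e^{-s}$, for all $s>0$. After enlarging $C_\kappa$, the expected trace is at most $C_\kappa n_\ell R_\ell/N_\ell=C_\kappa k_\ell R_\ell^2\le4C_\kappa m_\ell$. ∎

By (a), the variance of $\sqrt{\Psi_\gamma(g)}$ is at most $9\gamma$. Gaussian concentration then gives

$$\mathbb P\Big(\big|\sqrt{\Psi_\gamma(g)}-\sqrt{\mathbb E\Psi_\gamma(g)}\big|>3\sqrt\gamma+s\Big)\le2e^{-s^2/(18\gamma)}. \tag{A.1}$$

## Appendix B. The top eigenvector (proof of Proposition 5.1)

In this appendix, $c,C>0$ depend only on $\varepsilon$. The notation $O_P$ is uniform in $(n,z,F)$ and refers to the norm when applied to vectors.

Since $d^2=(\operatorname{tr}F)^2\le n\operatorname{tr}F^2$, we have $d\le(1-\varepsilon)n$. By (5.2), $\|T\|\le C$ and $\|T\|_F+\|Tz\|\le C\sqrt d$. Let $A=[z,B]$. Up to a rotation and a factor $1+o_P(1)$ in its first column, $A$ is a standard Gaussian matrix. Also $\|TB\|\le\|T\|_F+\|T\|\sqrt d+O_P(1)$. Hence, w.h.p.,

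$$c\sqrt n\le s_{\min}(A)\le\|A\|\le C\sqrt n,\qquad \|A^\top T\|\le C\sqrt d. \tag{B.1}$$

### B.1 The spectral gap

Let $g'\sim\mathcal N(0,I_{d-1})$ be independent of $g$. For every closed set $\mathcal K\subseteq\mathbb R^n$,

$$\mathbb P(Bw\in\mathcal K\text{ for some unit }w)\le2\,\mathbb P(\operatorname{dist}(g,\mathcal K)\le\|g'\|). \tag{B.2}$$

To see this, first take $\mathcal K$ compact. For unit vectors $y,w$ and an independent $\zeta\sim\mathcal N(0,1)$, compare the processes $\langle y,Bw\rangle+\zeta$ and $\langle g,y\rangle+\langle g',w\rangle$. The covariance of the first exceeds that of the second by $(1-\langle y,y'\rangle)(1-\langle w,w'\rangle)\ge0$, with equality when $w=w'$. Subtract $\langle y,x\rangle$ from both, maximize over $y$, and minimize over $w$ and $x\in\mathcal K$. Gordon's min–max theorem [16] gives, for all $s$,

$$\mathbb P\big(\min_w\operatorname{dist}(Bw,\mathcal K)+\zeta\ge s\big)\ge\mathbb P\big(\operatorname{dist}(g,\mathcal K)-\|g'\|\ge s\big).$$

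Let $s\downarrow0$ and use $\mathbb P(\zeta\le0)=1/2$ to obtain (B.2). Closed sets follow by exhaustion.

Put $\eta=\varepsilon^2/4$. Then $(1+\eta)T\prec I$, and completing the square shows that, for all $x$,

$$x^\top Tx\le\frac{\|x-g\|^2}{1+\eta}+g^\top\frac F{1-\eta F}\,g.$$

Applying (B.2) to $\mathcal K=\{x:x^\top Tx\ge s\}$ yields

$$\mathbb P\big(\lambda_{\max}(B^\top TB)\ge s\big)\le2\,\mathbb P\Big(\frac{\|g'\|^2}{1+\eta}+g^\top\frac F{1-\eta F}\,g\ge s\Big).$$

The variable on the right has variance $O(d)$. Since $F/(1-\eta F)=F+\eta F^2/(1-\eta F)$, its mean is at most

$$\frac d{1+\eta}-d+\frac{\eta(1-\varepsilon)d}{1-\varepsilon/4}\le-\frac{\varepsilon^3d}8.$$

Thus $B^\top TB\preceq-cd$ w.h.p.

Let $P$ be the orthogonal projection onto $V$, and let $D$ be the restriction of $PTP$ to $V$. The column space of $B$ has codimension one in $V$. By Courant–Fischer and (B.1),

$$\lambda_2(D)\le-cd/n\quad\text{w.h.p.} \tag{B.3}$$

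### B.2 The auxiliary iteration

Fix an integer $t\ge1$. The $O_P$ terms below may depend on $t$.

We reveal $B$ through adaptive products $B^\top q_0,\ Be_1,\ B^\top q_1,\ Be_2,\dots$, where $(q_k)$ and $(e_k)$ are orthonormal families. At each stage, the part of $B$ acting between the orthogonal complements of the queried vectors is conditionally standard Gaussian.

Choose a unit vector $q_0$ with $Fz=\|Fz\|q_0$. For $k=0,\dots,t$, do the following.

1. Reveal $B^\top q_k$. Write its component orthogonal to $e_1,\dots,e_k$ as $\chi_ke_{k+1}$, with $\|e_{k+1}\|=1$ and $\chi_k>0$. Then $\chi_k=\sqrt d+O_P(1)$.
2. Reveal $Be_{k+1}$. Its coordinate along $q_j$ is $0$ for $j<k$ and $\chi_k$ for $j=k$. Its remaining part is standard Gaussian in the complement of $q_0,\dots,q_k$. Add independent standard Gaussian coordinates along $q_0,\dots,q_k$ to that part. The result is a vector $\xi_{k+1}\sim\mathcal N(0,I_n)$ independent of the past.
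3. Obtain $q_{k+1}$ from $F\xi_{k+1}$ by Gram–Schmidt. If $F\xi_{k+1}$ already lies in the span of $q_0,\dots,q_k$, take any unit vector orthogonal to that span.

The coordinates of $F\xi_k$ along $q_0,\dots,q_{k-1}$ are $O_P(1)$, and $\|F\xi_k\|=\|F\|_F+O_P(1)$. Hence, for $k\ge1$,

$$Be_k=\sqrt d\,q_{k-1}+\xi_k+O_P(1),\qquad F\xi_k=\|F\|_F\,q_k+O_P(1). \tag{B.4}$$

Let $1\le k\le t$. The vector $F\xi_k$ lies in the span of $q_0,\dots,q_k$, so $B^\top F\xi_k$ lies in the span of $e_1,\dots,e_{k+1}$. For $j\le k$, (B.4) gives

$$\langle F\xi_k,Be_j\rangle=\xi_k^\top F\xi_j+O_P(\sqrt d)=\delta_{jk}\operatorname{tr}F+O_P(\sqrt d).$$

For $j=k+1$, the inner product equals $\chi_k\langle F\xi_k,q_k\rangle$. Using $\operatorname{tr}F=-d$, we obtain

$$B^\top F\xi_k=-d\,e_k+\sqrt d\,\|F\|_F\,e_{k+1}+O_P(\sqrt d). \tag{B.5}$$

Define $b_1=\|Fz\|/\sqrt d$ and $b_{k+1}=b_k\|F\|_F/\sqrt d$. Then $\sum_{k\ge1}b_k^2=\beta$ and $b_k^2\le\varepsilon^{-1}(1-\varepsilon)^{k-1}$. Set

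$$v=z+\sum_{k=1}^tb_kBe_k\in V,\qquad h=z+\sum_{k=1}^tb_k\xi_k.$$

By (B.4),

$$v=(I+F)h-b_tF\xi_t+r,\qquad \|r\|=O_P(1). \tag{B.6}$$

We have $B^\top Fz=d\,b_1e_1+O_P(\sqrt d)$. Adding (B.5) with weights $b_k$ gives a telescoping sum, so

$$B^\top Fh=d\,b_{t+1}e_{t+1}+O_P(\sqrt d).$$

Since $z^\top Fz=0$, we also have $z^\top Fh=O_P(\sqrt d)$. Finally, $Tv=Fh-b_tTF\xi_t+Tr$, and $\|F\xi_t\|\le2\sqrt d$ w.h.p. Together with (B.1), these bounds give

$$\|A^\top Tv\|\le Cb_td+O_P(\sqrt d). \tag{B.7}$$

### B.3 Alignment

Let $v_\perp$ be the component of $v$ orthogonal to $\hat v$. By (B.1), (B.3) and (B.7),

$$\|v_\perp\|\le\frac{n}{cd}\|Dv\|\le\frac n{cd}\,\frac{\|A^\top Tv\|}{s_{\min}(A)}\le\sqrt n\,\big(Cb_t+o_P(1)\big). \tag{B.8}$$

The vector $h$ has law $\mathcal N(z,\beta_tI)$, where $\beta_t=\sum_{k\le t}b_k^2=\beta+O(b_t^2)$. Hence (B.6) gives $\langle v,z\rangle=n+O_P(\sqrt n)$ and

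$$\frac{\|v\|^2}n=\frac{n+\|Fz\|^2+\beta(n-2d+\operatorname{tr}F^2)}n+O(b_t)+o_P(1).$$

Since $\|Fz\|^2=\beta(d-\operatorname{tr}F^2)$, the first term equals $1+\beta(1-d/n)$. By (B.8), the overlaps of $\hat v$ and $v/\|v\|$ differ by $O(b_t)+o_P(1)$. Let $d\to\infty$ and then $t\to\infty$. ∎

## Appendix C. The spectral estimator (proof of Theorem 3.1)

**Solving (3.1).** Denote the left side of (3.1) by $Q(\gamma)$. Since $\operatorname{tr}M=n$, we have $Q(\tau)=1$. For $\gamma'>\gamma$, the ratio of the weights $W_{\gamma'}$ and $W_\gamma$ at an eigenvalue $t$ is $(t+\gamma)/(t+\gamma')$, which increases in $t$. So $Q$ is strictly increasing unless $M=I$.

Using $\operatorname{tr}(M-I)=0$ for the identity and Jensen's inequality for the bound,

$$\operatorname{tr}[(M-I)W_\gamma]=\frac{\gamma-\tau}{1+\gamma}\operatorname{tr}\frac{(M-1)^2}{M+\gamma},\qquad \operatorname{tr}W_\gamma\le n\,\frac{1+\tau}{1+\gamma}.$$

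Therefore, for $\gamma\ge1$,

$$Q(\gamma)-1\ge\frac{(1-\tau/\gamma)\,\Psi_\gamma(z)}{n(1+\tau)}. \tag{C.1}$$

Realize the signal as $z=\sqrt n\,g/\|g\|$, so that $\|z-g\|=O_P(1)$. Note that $m\ge d/2\to\infty$. By (A3), Lemma A.1 and (A.1), there is a fixed $\gamma_0>1$ such that, w.h.p.,

$$(1-1/\gamma_0)\Psi_{\gamma_0}(z)>2(1-\varepsilon^2)m.$$

The hypothesis $d\le(1-\varepsilon)d_*$ implies $1/d-1/n\ge1/(2(1-\varepsilon)m)$. Since $\tau\le\varepsilon$, (C.1) gives

$$Q(\gamma_0)-1>\frac{2(1-\varepsilon)m}n\ge\frac d{n-d}.$$

Thus (3.1) has a unique solution, and it lies in $(\tau,\gamma_0)$.

**Checking the hypotheses of Proposition 5.1.** Take $F$ from (3.2). By (3.1) and (2.1), $\operatorname{tr}F=-d$ and $z^\top Fz=\operatorname{tr}(MF)=0$. From $\tau/\gamma\preceq W_\gamma\preceq I$ and $\theta\operatorname{tr}(MW_\gamma)=n$, we get $1\le\theta\le\gamma/\tau$. Hence $\tau/\gamma_0\preceq I+F\preceq\gamma_0/\tau$.

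Next, multiply the identity $F(M+\gamma)=(\theta-1)M+\theta\tau-\gamma$ by $F$ and take traces. This gives

$$\gamma\,(d-\operatorname{tr}F^2)=\operatorname{tr}(MF^2)+\theta\tau d.$$

Consequently, $\operatorname{tr}F^2\le(1-\tau/\gamma_0)d$, $\ \|Fz\|^2=\operatorname{tr}(MF^2)\le\gamma_0d$, and $0\le\beta\le\gamma$. So (5.2) holds with $\tau/\gamma_0$ in place of $\varepsilon$.

Finally,

$$F(I+F)^{-1}=1-\frac1\theta-\frac{\gamma-\tau}{\theta}\,(M+\tau)^{-1},$$

so the maximizer in Proposition 5.1 is $\hat v_\tau$. Applying the proposition conditionally on $z$ completes the proof. ∎

## Appendix D. The converse (proof of Theorem 3.2)

Put $u=z/\sqrt n$, and write $(x)_j=x(x+1)\cdots(x+j-1)$. We first assume $\varepsilon d\ge8$ and $n-d\ge4$, and prove

$$\big(\mathbb E\langle\hat v,u\rangle^2\big)^2\le\frac4{\varepsilon^2}\Big(\frac1d+\frac1{n-d}\Big). \tag{D.1}$$

By conditioning on its auxiliary randomness, we may take $\hat v$ to be a deterministic function of $(V,M)$.

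**Invariant harmonics.** For $T\in\mathcal S$, let $p_T(x)=x^\top Tx$. Let $\mathcal R_j$ be the span of the products of $j$ such forms, and let $\mathcal H_j$ be its subspace of harmonic polynomials.

The Laplacian $\Delta p_T$ is constant, and $\langle\nabla p_T,\nabla p_S\rangle=2p_{TS+ST}$ with $TS+ST\in\mathcal S$. Hence $\Delta\mathcal R_j\subseteq\mathcal R_{j-1}$. No nonzero harmonic polynomial is divisible by $\|x\|^2=p_I(x)$. The map $p\mapsto\Delta(\|x\|^2p)$ is therefore injective on $\mathcal R_{j-1}$, and so it is bijective. It follows that

$$\mathcal R_j=\mathcal H_j\oplus\|x\|^2\mathcal R_{j-1}.$$

Extend $I$ to a basis of $\mathcal S$. Modulo $\|x\|^2\mathcal R_{j-1}$, the space $\mathcal R_j$ is spanned by the monomials of degree $j$ in the other $m-1$ forms. Thus

$$\dim\mathcal H_j\le(m-1)_j/j!. \tag{D.2}$$

Let $(\varphi_\alpha)$ be the union of orthonormal bases of the spaces $\mathcal H_j$ in $L^2(S^{n-1})$. On the sphere, every polynomial in the entries of $M(u)$ is a finite combination of the $\varphi_\alpha$.

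**Reduction to a series.** Define

$$\Lambda_\alpha(V)=\mathbb E[\varphi_\alpha(u)uu^\top\mid V],\qquad \Lambda=\sum_\alpha\mathbb E\|\Lambda_\alpha(V)\|_F^2.$$

Consider a finite sum $\Phi(V,u)=\sum_\alpha\Phi_\alpha(V)\varphi_\alpha(u)$ with continuous matrix-valued coefficients. Cauchy–Schwarz and Parseval give

$$\mathbb E\langle uu^\top,\Phi(V,u)\rangle=\sum_\alpha\mathbb E\langle\Lambda_\alpha,\Phi_\alpha\rangle\le\sqrt\Lambda\,\sup\|\Phi\|_F,$$

where the supremum is over all $V$ and all $u\in S^{n-1}$. We show below that $\Lambda$ is finite.

By Stone–Weierstrass, the bound extends to all continuous functions of $(V,M(u))$. A measurable function of $(V,M(u))$ with values in the Frobenius unit ball is an $L^1$ limit of continuous functions with values in that ball. So the bound applies to $\Phi=\hat v\hat v^\top$, and

$$\mathbb E\langle\hat v,u\rangle^2\le\sqrt\Lambda.$$

Given $V$, let $u'$ be an independent copy of $u$, and set $\rho=\langle u,u'\rangle$. The pair $(u,u')$ has an $O(n)$-invariant law, and $\rho^2\sim\mathrm{Beta}(\frac12,\frac{d-1}2)$. For $\varphi_\alpha\in\mathcal H_j$, the Funk–Hecke formula [27] states that $\mathbb E[\varphi_\alpha(u')\mid u,\rho]=P_{2j}(\rho)\varphi_\alpha(u)$, where

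$$P_{2j}(\rho)={}_2F_1\big(-j,\ j+\tfrac n2-1;\ \tfrac{n-1}2;\ 1-\rho^2\big).$$

Hence

$$\mathbb E\|\Lambda_\alpha\|_F^2=\mathbb E[\rho^2\varphi_\alpha(u)\varphi_\alpha(u')]=\mathbb E[\rho^2P_{2j}(\rho)]=:\mu_j.$$

**Evaluating the terms.** Put $a=(n-d)/2$. We have $\mathbb E(1-\rho^2)^i=(\frac{d-1}2)_i/(\frac d2)_i$. The Pfaff–Saalschütz identity [27] gives

$$\lambda_j(d):=\mathbb EP_{2j}(\rho)={}_3F_2\big(-j,\,j+\tfrac n2-1,\,\tfrac{d-1}2;\ \tfrac{n-1}2,\,\tfrac d2;\ 1\big)=\frac{(\frac12)_j\,(a)_j}{(\frac{n-1}2)_j\,(\frac d2)_j}.$$

Weighting the law of $\rho$ by $1-\rho^2$ replaces $d$ by $d+2$ and has total mass $1-1/d$. Therefore $\mu_j=\lambda_j(d)-(1-1/d)\lambda_j(d+2)$. Moreover,

$$\frac{\lambda_j(d+2)}{\lambda_j(d)}=\Big(1-\frac j{a-1+j}\Big)\Big(1-\frac j{d/2+j}\Big).$$

It follows that

$$0\le\mu_j\le\lambda_j(d)\Big(\frac1d+\frac ja+\frac{2j}d\Big)\le(2j+1)\,\lambda_j(d)\Big(\frac1d+\frac1{n-d}\Big). \tag{D.3}$$

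**Summing the series.** For every $i\ge0$, the hypothesis $\max\{d_*,m\}\le(1-\varepsilon)d$ gives

$$\big(i+\tfrac n2\big)\big(i+\tfrac d2\big)-(i+m)(i+a)=i(d-m)+\frac{(n+2m)(d-d_*)}4\ge\frac{\varepsilon d}2\big(i+\tfrac n2\big).$$

Since $m\le n$, we deduce

$$\frac{(i+m-1)(i+a)}{(i+\frac{n-1}2)(i+\frac d2)}\le\frac{(i+m)(i+a)}{(i+\frac n2)(i+\frac d2)}\le\frac{i+(1-\varepsilon)d/2}{i+d/2}.$$

The product of the right side over $0\le i<j$ equals $\mathbb EY^j$, where $Y\sim\mathrm{Beta}(\frac{(1-\varepsilon)d}2,\frac{\varepsilon d}2)$. Using $(2j+1)(\frac12)_j=(\frac32)_j$, we obtain

$$\sum_j(2j+1)\frac{(m-1)_j}{j!}\lambda_j(d)\le\sum_j\frac{(\frac32)_j}{j!}\,\mathbb EY^j=\mathbb E(1-Y)^{-3/2}.$$

Because $\varepsilon d\ge8$, the right side is at most

$$\mathbb E(1-Y)^{-2}=\frac{(d-2)(d-4)}{(\varepsilon d-2)(\varepsilon d-4)}\le\frac4{\varepsilon^2}.$$

Combining this with (D.2) and (D.3) proves (D.1).

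**Removing the dependence on $n-d$.** The theorem is trivial for bounded $d$, so let $d$ be large and put $d'=\lfloor(1-\varepsilon/2)d\rfloor$. An instance of dimension $d'$ becomes an instance of dimension $d$ when we add $d-d'$ independent Gaussian directions to the subspace. Any estimator for dimension $d$ thus gives a randomized estimator for dimension $d'$ with the same overlap. We have $\max\{d_*,m\}\le(1-\varepsilon/4)d'$ and $n-d'\ge\varepsilon d/2$. Applying (D.1) with $(d',\varepsilon/4)$ completes the proof. ∎

## Appendix E. Exact recovery (proofs of Theorem 3.5 and Corollary 3.6)

All constants in this appendix are absolute.

**Reduction to small multiplicities.** If $R_\ell>N_\ell$, split the columns of the $\ell$-th block into groups of size $N_\ell$ and at most one smaller group. Let a separate copy of the unitary group of $\mathbb K_\ell^{N_\ell}$ act on each group of columns, and on each block that was not split.

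The new representation has $R_\ell\le N_\ell$ in every block. Its symmetric commutant $\mathcal S'$ is contained in $\mathcal S$, so projecting onto $\mathcal S'$ can only decrease the residual in (3.3). A split block has at least $R_\ell/(2N_\ell)$ full groups, and each contributes at least $k_\ell N_\ell^2/4$ to $\dim\mathcal S'$. Hence $\dim\mathcal S'\ge m_*/8$. We may therefore assume that $R_\ell\le N_\ell$ for all $\ell$, in which case $m_*=m\le n$.

**A certificate for one direction.** By Lemma A.1, there is an absolute $\gamma\ge1$ with $\mathbb E\Psi_\gamma(g)\ge3m/2$. Write $\Psi=\Psi_\gamma(g)$. By (A.1) and Bernstein's inequality, with probability at least $1-Ce^{-cm}$,

$$m\le\Psi\le3m,\qquad \big|\|g\|^2-n\big|\le\sqrt{nm}/4.$$

Define two elements of $\mathcal S$:

$$T_1=\gamma\,\frac{M(g)-1}{M(g)+\gamma},\qquad T=T_1-\frac{\operatorname{tr}T_1}n.$$

We have $\|T_1\|\le\gamma$ and $\|T_1\|_F^2\le\Psi$, so $|\operatorname{tr}T_1|\le\sqrt{n\Psi}$. By (2.1), $\|T_1g\|^2\le\gamma\Psi$ and

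$$g^\top Tg=\Psi-\frac{\operatorname{tr}T_1}n\,(\|g\|^2-n).$$

On the event above, it follows that

$$\operatorname{tr}T=0,\quad \|T\|\le2\gamma,\quad \|T\|_F^2\le3m,\quad \|Tg\|^2\le Cm,\quad g^\top Tg\ge3m/4. \tag{E.1}$$

Realize $V$ as the column space of a standard Gaussian matrix $A\in\mathbb R^{n\times d}$. Fix a unit vector $x\in\mathbb R^d$, and build $T=T_x$ from $g=Ax$. The restriction $B$ of $A$ to $x^\perp$ is independent of $g$.

Condition on $g$ satisfying (E.1), and fix a unit vector $w\perp x$. Each of $|w^\top B^\top TBw|$ and $|g^\top TBw|$ exceeds $m/100$ with probability at most $2e^{-cm}$. A net in $w$ gives

$$\|A^\top T_xA-\omega_xxx^\top\|\le m/25,\qquad \omega_x:=g^\top T_xg\ge3m/4, \tag{E.2}$$

with overall probability at least $1-C9^de^{-cm}$.

Take a union bound over a $1/4$-net $\mathcal N$ of unit vectors $x$, and let $d/m$ be below a small enough constant. Since $d\ge1$, this also makes $m$ large. With probability at least $1-e^{-c'm}$, (E.1) and (E.2) then hold for all $x\in\mathcal N$, and $n/2\preceq A^\top A\preceq2n$. The rest of the proof is deterministic.

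**From certificates to recovery.** Let $z\in V$, and let $X\succeq0$ have range in $V$. Write $X-zz^\top=AHA^\top$ and $\delta=\|\Pi(X)-M(z)\|_F$.

The matrix $H$ is a positive semidefinite matrix minus one of rank at most one. It therefore has at most one negative eigenvalue, and its negative part satisfies $\operatorname{tr}H_-\le\|H\|$. Since $I\in\mathcal S$,

$$\sqrt n\,\delta\ge\operatorname{tr}(AHA^\top)\ge\tfrac n2\operatorname{tr}H_+-2n\operatorname{tr}H_-.$$

Hence

$$\|H\|_*\le5\|H\|+2\delta/\sqrt n. \tag{E.3}$$

Choose $x\in\mathcal N$ with $|x^\top Hx|\ge\|H\|/2$. Since $T_x\in\mathcal S$, (E.1)–(E.3) give

$$\sqrt{3m}\,\delta\ge|\langle A^\top T_xA,H\rangle|\ge\frac{3m}8\|H\|-\frac m{25}\|H\|_*\ge\frac{7m}{40}\|H\|-\frac{2m\delta}{25\sqrt n}.$$

As $m\le n$, we get $\|H\|\le C\delta/\sqrt m$. By (E.3), $\|H\|_*\le C\delta/\sqrt m$ as well. Finally, $\|X-zz^\top\|_*\le2n\|H\|_*$, which proves (3.3). ∎

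**Proof of Corollary 3.6.** Let $(T_a)_{a\le m}$ be an orthonormal basis of $\mathcal S$. The coordinate of $\widehat M-M$ along $T_a$ is the average over $i$ of

$$2\sigma\,\xi_i^\top g_iT_az+\sigma^2(\xi_i^\top T_a\xi_i-\operatorname{tr}T_a).$$

These terms are centered and uncorrelated. Since $\mathbb E\|T_az\|^2=1$, each has variance $4\sigma^2+2\sigma^4$. Thus

$$\mathbb E\|\widehat M-M\|_F^2=(4\sigma^2+2\sigma^4)\,m/s.$$

The matrix $zz^\top$ is feasible in (2.3), so $\|\Pi(\widehat X)-M\|_F\le2\|\widehat M-M\|_F$. The claim follows from (3.3) and Markov's inequality. ∎
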